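\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sseq}{\subseteq}

\begin{document}

\title{Tournaments without kings have no small set of obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
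A \emph{king} of a tournament is a vertex which reaches every other vertex in at most two steps.
In 2009, Erd\H{o}s and Soukup asked for a characterisation of the infinite tournaments without a king by means of surjective homomorphisms, like the one they had found for three steps.
We show that there is no such characterisation: for each infinite cardinal $\kappa$, the tournaments of size $\kappa$ require $2^\kappa$ target digraphs, which is the trivial upper bound.
We also prove their conjecture on quasi-kernels and quasi-sinks for two new classes of digraphs, each containing all digraphs with no infinite independent set.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Every finite tournament has a king, as was shown by Landau \cite{landau}.
Chv\'atal and Lov\'asz \cite{chvatal} extended this to all finite digraphs, each of which has a \emph{quasi-kernel}: an independent set from which every vertex can be reached in at most two steps.
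Both statements fail in the infinite setting, and their failure was studied by P.~L.~Erd\H{o}s and Soukup \cite{erdos-soukup}, who posed a problem about tournaments and a conjecture about general digraphs.

Here we answer the problem in the negative, and prove new cases of the conjecture.

Call a vertex a \emph{$k$-king} if it reaches every vertex in at most $k$ steps, so that a king is a $2$-king.
When $k=3$, the reasons why such a vertex might not exist are completely understood.

\begin{theorem}[\cite{erdos-soukup}, Section 4]
\label{thm:three-kings}
An infinite tournament has no $3$-king if and only if it has a surjective homomorphism onto one of the following digraphs:
\begin{enumerate}
\item an infinite regular cardinal, with $x\to y$ whenever $y\leq x$;
\item the set $\NN$, with $x\to y$ whenever $y\leq x+1$.
\end{enumerate}
\end{theorem}

In particular, two targets are enough for countable tournaments, and $\kappa$ targets are enough for tournaments of size $\kappa$.
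The problem in question is the following.

\begin{problem}[\cite{erdos-soukup}, Section 4]
\label{prob:kings}
Characterise the infinite tournaments with no king in the manner of Theorem~\ref{thm:three-kings}.
\end{problem}

Further targets are certainly needed.
For instance, let $\omega^*$ be the tournament on $\NN$ in which $m\to n$ whenever $m>n$, and replace each vertex of a directed triangle by a copy of $\omega^*$.
Every vertex of the resulting tournament is a $3$-king, but none is a king.

Let us say that a set $\cU$ of digraphs is a \emph{$\kappa$-basis} if a tournament of size $\kappa$ has no king precisely when it has a surjective homomorphism onto a member of $\cU$.
Since a surjective homomorphism sends kings to kings, one obtains a $\kappa$-basis with at most $2^\kappa$ members by simply listing all the tournaments concerned.
Our main theorem says that no shorter list will do.

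\begin{theorem}
\label{thm:main}
For every infinite cardinal $\kappa$, every $\kappa$-basis has at least $2^\kappa$ members.
\end{theorem}

Thus already in the countable case, passing from three steps to two raises the number of targets from two to continuum many.

We turn to the conjecture.
A \emph{quasi-sink} is an independent set which can be reached from every vertex in at most two steps.
We say that a digraph $D$ \emph{splits} if its vertex set has a partition $(V_0,V_1)$, with empty parts allowed, such that $D[V_0]$ has a quasi-kernel and $D[V_1]$ has a quasi-sink.

\begin{conjecture}[\cite{erdos-soukup}]
\label{conj:es}
Every digraph splits.
\end{conjecture}

We do not settle Conjecture~\ref{conj:es}, but we prove it in the following cases, with no restriction on cardinality.

\begin{theorem}
\label{thm:split}
A digraph $D$ splits if at least one of the following holds.
\begin{enumerate}
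\item\label{case:anticomplete} There is no infinite family of pairwise anticomplete induced subdigraphs of $D$, each having neither a quasi-kernel nor a quasi-sink.
\item\label{case:local} No ball of radius $3$ in the underlying graph of $D$ contains an infinite independent set.
\end{enumerate}
\end{theorem}

Either case has the following consequence.

\begin{corollary}
\label{cor:fac}
Every digraph with no infinite independent set splits.
\end{corollary}

\subsection{Terminology and notation}
\label{subsec:notation}

We write $x\to y$ when $(x,y)$ is an edge.
Digraphs may contain pairs of opposite edges, but only the targets of homomorphisms may have loops.
A \emph{homomorphism} from $T$ to $U$ is a map $\varphi\colon V(T)\to V(U)$ such that $x\to y$ implies $\varphi(x)\to\varphi(y)$.
If there is a surjective one, then we say that $T$ \emph{maps onto} $U$.
Kings of general digraphs are defined just as for tournaments.

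For a set $X$ of vertices, $N^+(X)$ is the set of vertices with an in-neighbour in $X$, and $N^+[X]=X\cup N^+(X)$.
The sets $N^-(X)$ and $N^-[X]$ are defined in the same way with all edges reversed, and we omit braces around single vertices.
We let $N_2^+[X]=N^+[N^+[X]]$ be the set of vertices reached from $X$ in at most two steps.
Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge joins them in either direction.

The \emph{link} of a vertex $u$ in a $3$-uniform hypergraph is the set of pairs $\{v,w\}$ for which $\{u,v,w\}$ is an edge.

It will be convenient to have a name for the digraphs which may appear in a basis.

\begin{definition}
\label{def:obstruction}
A digraph $U$ is a \emph{$\kappa$-obstruction} if no tournament of size $\kappa$ with a king maps onto $U$.
\end{definition}

\subsection{Known results}
\label{subsec:known}

The closest earlier work on both questions is the paper \cite{erdos-soukup} in which they were raised.
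Alongside Theorem~\ref{thm:three-kings}, it is shown there that a tournament with a $k$-king for some $k$ has a $3$-king, so that kings were the only case left to understand.
Erd\H{o}s and Soukup also used iterated substitution to build a tournament with a $3$-king and no king.
Their argument rests on the fact that a path of length two cannot leave a substituted copy and return to it, and we use this fact as well.

As for Conjecture~\ref{conj:es}, they showed that a digraph has a quasi-kernel if all its in-degrees are finite, or if it has finite chromatic number.
At the dense end, they proved the conjecture for digraphs whose independent sets have bounded finite size, and, by a separate transfinite argument, for digraphs in which each vertex has only finitely many non-neighbours.
Both of these dense cases are contained in Corollary~\ref{cor:fac}.
Our proof of Theorem~\ref{thm:split} develops the reduction which they used for the first of them.

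The conjecture is restated for countable digraphs in the survey of Erd\H{o}s, Gy\H{o}ri, Mezei, Salia and Tyomkyn \cite{survey}, which also describes the much larger literature on quasi-kernels of finite digraphs.

\section{Proof of main result}
\label{sec:kings}

Fix an infinite cardinal $\kappa$ throughout this section.
We will encode a graph $G$ in a tournament $T_G$ with no king, in such a way that $G$ can be read off from any $\kappa$-obstruction onto which $T_G$ maps.
The graph is stored in the triples of vertices which no single vertex dominates.

\begin{example}
\label{ex:construction}
Let $G$ be a bipartite graph on $\kappa$ vertices with minimum degree at least $2$.
Write $X$ and $Y$ for its vertex classes and $E$ for its edge set, regarded as three disjoint sets.
Call the triples $\{x,y,e\}$, where $e=xy\in E$, \emph{special}.
We define tournaments $Q_0\sseq Q_1\sseq\cdots$ as follows.
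\begin{itemize}
\item The vertex set of $Q_0$ is $X\cup Y\cup E$. All edges between these three sets go from $X$ to $Y$, from $Y$ to $E$, or from $E$ to $X$. Edges inside the sets are oriented arbitrarily.
\item To form $Q_{n+1}$, add a new vertex $w_{F,n}$ for each set $F\sseq V(Q_n)$ which satisfies $1\leq |F|\leq 3$ and is not special. The out-neighbours of $w_{F,n}$ in $Q_n$ are exactly the elements of $F$. Edges between new vertices are oriented arbitrarily.
\end{itemize}
Let $Q=\bigcup_n Q_n$.
The tournament $T_G$ has vertex set $V(Q)\times\NN$, with $(p,m)\to(q,n)$ if and only if either $p\to q$ in $Q$, or $p=q$ and $m>n$.
We call $B_p=\{p\}\times\NN$ the \emph{block} of $p$.
Each block induces a copy of $\omega^*$, and $T_G$ has size $\kappa$.
\end{example}

Theorem~\ref{thm:main} will follow from the next proposition.

\begin{proposition}
\label{prop:recover}
The tournament $T_G$ has no king.
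Moreover, if $T_G$ and $T_{G'}$ map onto the same $\kappa$-obstruction, then $G$ and $G'$ are isomorphic.
\end{proposition}

We begin by collecting the properties of $Q$ that we need.

\begin{observation}
\label{obs:Q}
The tournament $Q$ has the following properties.
\begin{enumerate}
\item\label{obs:kings} Every vertex of $Q$ is a king of $Q$.
\item\label{obs:dominated} If $F\sseq V(Q)$ is not special and $1\leq|F|\leq 3$, then $F\sseq N^+(q)$ for some $q\in V(Q)$.
\item\label{obs:special} No special triple is contained in $N^+[q]$ for any $q\in V(Q)$.
\end{enumerate}
\end{observation}

\begin{proof}
For \ref{obs:kings}, if $p$ and $q$ are distinct vertices of $Q_n$, then $p\to w_{\{q\},n}\to q$.
For \ref{obs:dominated}, take $q=w_{F,n}$ with $n$ large.

For \ref{obs:special}, note that a special triple meets each of $X$, $Y$ and $E$.
If $q\in V(Q_0)$, then $N^+[q]$ misses one of these three sets.
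If instead $q=w_{F,n}$, then $N^+[q]\cap V(Q_0)\sseq F$, and $F$ has at most three elements and is not special.
\end{proof}

Now fix a $\kappa$-obstruction $U$ and a surjective homomorphism $\varphi\colon T_G\to U$.
We make no other assumption on $U$; in particular, it may have edges which are not images of edges of $T_G$.

\begin{lemma}
\label{lem:no-king}
The digraph $U$ has no king.
\end{lemma}

\begin{proof}
Suppose that $u$ is a king of $U$, and choose $x\in\varphi^{-1}(u)$.
For $i\in\{0,1,2\}$, let $L_i$ be the set of vertices $z$ of $T_G$ for which the distance from $u$ to $\varphi(z)$ is exactly $i$.
These three sets partition $V(T_G)$.

We reorient some edges of $T_G$ to obtain a tournament $T'$.
For distinct vertices $y$ and $z$ with $\varphi(y)\to\varphi(z)$, we set $y\to z$ if $y=x$, and also if $y\in L_1$ and $z\in L_2$.
As $x\in L_0$, no edge is given two orientations.
All other edges are left as they were, so $\varphi$ is a surjective homomorphism from $T'$ to $U$.

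We claim that $x$ is a king of $T'$.
Let $z\neq x$.
If $z\in L_0$, then the edge between $x$ and $z$ shows that $U$ has a loop at $u$, and so $x\to z$ in $T'$.
If $z\in L_1$, then again $x\to z$ in $T'$.
If $z\in L_2$, then by surjectivity there is some $y\in L_1$ with $\varphi(y)\to\varphi(z)$, and then $x\to y\to z$ in $T'$.
This proves the claim, which contradicts Definition~\ref{def:obstruction}.
\end{proof}

We next show that $\varphi$ can only lose information inside blocks.
For $p\in V(Q)$, write $U_p=\varphi(B_p)$.

\begin{lemma}
\label{lem:rigid}
The sets $U_p$ partition $V(U)$.
If $p\to q$ in $Q$, then $U$ has every edge from $U_p$ to $U_q$, and no edge from $U_q$ to $U_p$.
\end{lemma}

\begin{proof}
Let $p\to q$, and take $x\in B_p$ and $y\in B_q$.
Certainly $\varphi(x)\to\varphi(y)$, so it is enough to show that $\varphi(x)\notin N^+[\varphi(y)]$.

By Lemma~\ref{lem:no-king} and surjectivity, there is a vertex $z$ of $T_G$ such that
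\begin{equation}
\label{eq:far}
\varphi(z)\notin N_2^+[\varphi(y)].
\end{equation}
Then $z\notin N_2^+[y]$ in $T_G$.
By Observation~\ref{obs:Q}~\ref{obs:kings}, the set $N_2^+[y]$ contains every block other than $B_q$, and so $z\in B_q$.
Hence $x\to z$, and therefore $\varphi(x)\to\varphi(z)$.
If $\varphi(x)$ were in $N^+[\varphi(y)]$, this would contradict \eqref{eq:far}.
\end{proof}

Let $H(U)$ be the hypergraph on $V(U)$ whose edges are the $3$-element sets not contained in $N^+[t]$ for any $t\in V(U)$.
Its definition makes no reference to $\varphi$ or to $G$.

\begin{lemma}
\label{lem:triples}
The edges of $H(U)$ are exactly the sets consisting of one vertex from each of $U_x$, $U_y$ and $U_e$, for some special triple $\{x,y,e\}$.
\end{lemma}

\begin{proof}
Let $S\sseq V(U)$ have three elements, and let $F=\{p\in V(Q):S\cap U_p\neq\varnothing\}$.
If $F$ is not special, then Observation~\ref{obs:Q}~\ref{obs:dominated} gives a vertex $q$ with $F\sseq N^+(q)$, and by Lemma~\ref{lem:rigid} any $t\in U_q$ has $S\sseq N^+(t)$.
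Conversely, if $S\sseq N^+[t]$ for some $t\in U_q$, then Lemma~\ref{lem:rigid} gives $F\sseq N^+[q]$, and so $F$ is not special by Observation~\ref{obs:Q}~\ref{obs:special}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recover}]
A path of length at most two in $T_G$ with both ends in $B_p$ stays inside $B_p$, as $Q$ has no pair of opposite edges.
Thus $(p,n)$ does not reach $(p,n+1)$ in at most two steps, and $T_G$ has no king.

For the second statement, we recover $G$ from $U$ alone.
Let $\Gamma$ be the hypergraph of special triples on $X\cup Y\cup E$.
It has no isolated vertices, and two of its edges share at most one vertex, so distinct vertices of $\Gamma$ have distinct links.
By Lemma~\ref{lem:triples}, the non-isolated vertices of $H(U)$ are those in the sets $U_p$ with $p\in V(\Gamma)$, and two of them have the same link if and only if they lie in the same set $U_p$.
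Therefore, deleting the isolated vertices of $H(U)$ and identifying vertices with equal links produces a copy of $\Gamma$.

Since $G$ has minimum degree at least $2$, its vertices are the vertices of $\Gamma$ of degree at least $2$, and two of them are adjacent exactly when they lie in a common edge of $\Gamma$.
Hence $U$ determines $G$ up to isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is a standard fact that there are $2^\kappa$ pairwise non-isomorphic graphs on $\kappa$ vertices.
To each of them add three new vertices, adjacent to each other and to all old vertices, and then subdivide every edge once.
The result is bipartite with minimum degree $2$.
It also determines the original graph up to isomorphism: suppress the vertices of degree $2$, and then delete any three vertices which are adjacent to all others.

There are thus $2^\kappa$ pairwise non-isomorphic choices of $G$ in Example~\ref{ex:construction}.
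If $\cU$ is a $\kappa$-basis, then all its members are $\kappa$-obstructions.
By Proposition~\ref{prop:recover}, each of the corresponding tournaments $T_G$ maps onto a member of $\cU$, and no two of them map onto the same member.
\end{proof}

\section{Quasi-kernels and quasi-sinks}
\label{sec:split}

In this section we prove Theorem~\ref{thm:split}.
We start with the inductive step of Chv\'atal and Lov\'asz \cite{chvatal}, stated for quasi-sinks.

\begin{lemma}
\label{lem:extend}
Let $I$ be an independent set in a digraph $D$, let $I\sseq W\sseq N^-[I]$, and let $S$ be a set of vertices disjoint from $N^-[I]$.
If $D[S]$ has a quasi-sink, then so does $D[S\cup W]$.
\end{lemma}

\begin{proof}
Let $B$ be a quasi-sink of $D[S]$, and set $B'=B\cup(I\setminus N^-(B))$.
No edge goes from $B$ to $I$, so $B'$ is independent.
Moreover $I\sseq N^-[B']$, so every vertex of $W$ reaches $B'$ in at most two steps inside $S\cup W$.
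\end{proof}

The next observation describes what happens when a maximal independent set fails to be a quasi-kernel.

\begin{observation}
\label{obs:far}
If $I$ is a maximal independent set in a digraph and $c\notin N_2^+[I]$, then $N^-[c]\sseq N^-(I)$.
\end{observation}

\begin{proof}
No vertex of $N^-[c]$ lies in $N^+[I]$, and so by maximality each of them has an out-neighbour in $I$.
\end{proof}

Erd\H{o}s and Soukup used this observation to separate an independent set from the part of a digraph which remains to be covered.
We show that a whole subdigraph with no quasi-sink can be separated.

\begin{lemma}
\label{lem:separate}
If a digraph $D$ does not split, then there are anticomplete sets $P,R\sseq V(D)$ such that $D[P]$ has no quasi-sink and $D[R]$ does not split.
\end{lemma}

\begin{proof}
Let $I$ be a maximal independent set, and let $Z=V(D)\setminus N_2^+[I]$.
As $I$ is a quasi-kernel of $D-Z$, the digraph $D[Z]$ has no quasi-sink.
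Let $C$ be a maximal independent set of $D[Z]$, and define
\[
P=Z\setminus N^-[C],\qquad K=C\cup P,\qquad R=V(D)\setminus\bigl(N^-[I]\cup N^+[K]\bigr).
\]
By Lemma~\ref{lem:extend}, applied to $C$ in $D[Z]$, the digraph $D[P]$ has no quasi-sink.
Since $K\sseq Z$, Observation~\ref{obs:far} gives $N^-[K]\sseq N^-(I)$.
Hence $R$ is anticomplete to $K$, and in particular to $P$.

Suppose that $(R_0,R_1)$ is a partition of $R$ such that $D[R_0]$ has a quasi-kernel $A$ and $D[R_1]$ has a quasi-sink.
Set
\[
W=N^-[I]\setminus K,\qquad V_0=R_0\cup(N^+[K]\setminus W),\qquad V_1=R_1\cup W.
\]
Then $(V_0,V_1)$ is a partition of $V(D)$ with $K\sseq V_0$.
As $I$ is disjoint from $K$, we have $I\sseq W$, so $D[V_1]$ has a quasi-sink by Lemma~\ref{lem:extend}.

The set $A\cup C$ is independent, because $R$ is anticomplete to $K$.
By the maximality of $C$ we have $P\sseq N^+(C)$, so every vertex of $N^+[K]\setminus W$ is reached from $C$ in at most two steps inside $V_0$.
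Thus $A\cup C$ is a quasi-kernel of $D[V_0]$, and $D$ splits, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}~\ref{case:anticomplete}]
Suppose that $D$ does not split.
Reversing all edges does not affect whether a digraph splits, so Lemma~\ref{lem:separate} remains true with `quasi-kernel' in place of `quasi-sink'.
Apply the two versions alternately, each time to the digraph $D[R]$ produced by the previous step.
This gives pairwise anticomplete sets $P_1,P_2,\dots$ such that, for every $n\geq 1$, the digraph $D[P_{2n-1}]$ has no quasi-sink and $D[P_{2n}]$ has no quasi-kernel.
The digraphs $D[P_{2n-1}\cup P_{2n}]$ are then pairwise anticomplete, and each has neither a quasi-kernel nor a quasi-sink.
\end{proof}

In the second case the corresponding process may continue through limit stages, so Lemma~\ref{lem:extend} has to be replaced by a compactness argument.

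\begin{proof}[Proof of Theorem~\ref{thm:split}~\ref{case:local}]
We define a decreasing sequence of sets $R_\alpha$ by transfinite recursion, starting from $R_0=V(D)$ and taking intersections at limit stages.
If $D[R_\alpha]$ has a quasi-kernel, then we stop.
Otherwise, choose a maximal independent set $I$ of $D[R_\alpha]$, and a vertex $c_\alpha\in R_\alpha$ which is not reached from $I$ in at most two steps in $D[R_\alpha]$.
Let $I_\alpha$ consist of the vertices of $I$ with an in-neighbour in $R_\alpha\cap N^-[c_\alpha]$, and set
\begin{align*}
Y_\alpha&=(R_\alpha\cap N^-[I_\alpha])\setminus\{c_\alpha\},\\
X_\alpha&=(R_\alpha\cap N^+[c_\alpha])\setminus Y_\alpha,\\
R_{\alpha+1}&=R_\alpha\setminus(X_\alpha\cup Y_\alpha).
\end{align*}
Note that $c_\alpha\in X_\alpha$ and $I_\alpha\sseq Y_\alpha$.
The sets $R_\alpha$ therefore decrease strictly, and the recursion stops at some stage $\lambda$, where $D[R_\lambda]$ has a (possibly empty) quasi-kernel $A$.
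Partition $V(D)$ into
\[
V_0=R_\lambda\cup\bigcup_{\alpha<\lambda}X_\alpha
\qquad\text{and}\qquad
V_1=\bigcup_{\alpha<\lambda}Y_\alpha.
\]

By Observation~\ref{obs:far}, applied in $D[R_\alpha]$, every in-neighbour of $c_\alpha$ in $R_\alpha$ lies in $Y_\alpha$.
Hence $c_\alpha$ has no neighbour in $R_{\alpha+1}$.
It follows that $A\cup\{c_\alpha:\alpha<\lambda\}$ is independent, and so it is a quasi-kernel of $D[V_0]$.

It remains to find a quasi-sink of $D[V_1]$.
Let $J=\bigcup_{\alpha<\lambda}I_\alpha$, so that $J\sseq V_1\sseq N^-[J]$.
Each $I_\alpha$ is independent and has no in-neighbour in $R_{\alpha+1}$.
Thus every edge of $D[J]$ goes from some $I_\alpha$ to some $I_\beta$ with $\alpha<\beta$, and $D[J]$ is acyclic.

We claim that all out-degrees in $D[J]$ are finite.
Each $I_\beta$ is an independent set within distance $2$ of $c_\beta$ in the underlying graph, and so is finite.
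If $v\in J$ has an out-neighbour in $I_\beta$, then $c_\beta$ is within distance $3$ of $v$.
The vertices $c_\beta$ are distinct and form an independent set, so this happens for only finitely many $\beta$, proving the claim.

We now seek a set $B\sseq J$ such that, for each $v\in J$,
\begin{equation}
\label{eq:sink}
v\in B\quad\text{if and only if}\quad N^+(v)\cap B=\varnothing.
\end{equation}
By the claim, each of these conditions involves only finitely many vertices of $J$.
Any finitely many of them can be satisfied together, by placing all other vertices outside $B$ and deciding the relevant vertices $v\in I_\alpha$ in decreasing order of $\alpha$.
By compactness, some $B$ satisfies \eqref{eq:sink} for every $v\in J$.
This set is independent and has $J\sseq N^-[B]$, so it is a quasi-sink of $D[V_1]$.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec:conclusion}

Theorem~\ref{thm:main} rules out an analogue of Theorem~\ref{thm:three-kings} for kings among all tournaments.
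Our construction, however, relies on having a dominating vertex available for every triple that is not special, and a short list of obstructions may still exist in more restricted classes.
The following seems to be the first case to consider.

\begin{question}
\label{q:transitive}
Do countably many targets suffice to characterise the absence of a king among countable tournaments whose vertex set is a finite union of transitive subtournaments?
\end{question}

The more significant problem is Conjecture~\ref{conj:es}, which remains open even for countable digraphs.
By Theorem~\ref{thm:split}~\ref{case:local}, a counterexample would have an infinite independent set within distance $3$ of some vertex.
It would be interesting to reduce this distance to $1$, since that would cover all orientations of claw-free graphs.

\begin{question}
\label{q:star}
Does a digraph split whenever its underlying graph has no induced infinite star?
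\end{question}

\end{document}
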